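\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Computer-Free Proof of Kisielewicz's Theorem\\ on Cube Tilings in Dimension Seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keller conjectured that every tiling $[0,1)^d+T$ of $\R^d$ by unit cubes contains a twin pair, that is, two cubes sharing a facet. Let $r^+(T)$ be the largest number of residues modulo one that a single coordinate of $t\in T$ takes on the tiles meeting a closed unit cube. Kisielewicz proved, with the help of a computer, that the conjecture holds for $d=7$ when $r^+(T)=4$. The later solutions of the whole seven-dimensional case rely on SAT solvers. We give a short, self-contained proof, with no machine computation, that the conjecture holds for $d=7$ whenever $r^+(T)\geq 4$. The main tool is a dimension count for orthogonal projections. Perron's theorem for $d\leq 6$ follows as well.
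\end{abstract}

\section{Introduction}

Let $T\subset\R^d$ and $[d]=\{1,\dots,d\}$. The family $[0,1)^d+T$ is a \emph{cube tiling} if the cubes $[0,1)^d+t$, $t\in T$, partition $\R^d$. Two of them form a \emph{twin pair} if their translation vectors differ by a standard basis vector. Keller's conjecture \cite{Ke} asserts that no cube tiling avoids twin pairs. Perron \cite{P} confirmed it for $d\leq 6$. It was disproved for $d\geq 10$ by Lagarias and Shor \cite{LS} and for $d\geq 8$ by Mackey \cite{M}.

For $x\in\R^d$ and $i\in[d]$ put
\[
L(T,x,i)=\{t_i\colon t\in T,\ t_i\leq x_i,\ ([0,1)^d+t)\cap([0,1]^d+x)\neq\emptyset\},
\]
and let $r^+(T)=\max_{x,i}|L(T,x,i)|$. In dimension seven, the case $r^+(T)\leq 2$ follows from a computation of Debroni et al.\ \cite{De}. Kisielewicz \cite{K1} settled the case $r^+(T)\geq 6$, and Kisielewicz and {\L}ysakowska \cite{KL} the case $r^+(T)=5$. The case $r^+(T)=4$ is the main theorem of Kisielewicz's paper \cite{K2}. Its proof depends on both earlier papers and on a series of computer enumerations. Brakensiek, Heule, Mackey and Narv\'aez \cite{BHMN} then settled dimension seven completely with a SAT solver, and Gallicchio, Codel, Avigad and Heule \cite{GCAH} verified a SAT-based solution in Lean.

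We prove the main theorem of \cite{K2}, together with the cases treated in \cite{K1,KL}, by one argument that can be checked by hand.

\begin{theorem}\label{main}
Every cube tiling $[0,1)^7+T$ of $\R^7$ with $r^+(T)\geq 4$ contains a twin pair.
\end{theorem}

As in those papers, we work with words. Let $S$ be a finite alphabet divided into \emph{pairs} $\{s,s'\}$ of complementary letters, where $s''=s\neq s'$. Words $u,v\in S^d$ are \emph{dichotomous} if $u_i=v_i'$ at some position $i$; otherwise they \emph{meet}. A \emph{code} is a set of pairwise dichotomous words, and a \emph{partition code} is a code with $2^d$ words. Dichotomous words that differ at only one position are \emph{twins}. A code without twins is \emph{twin-free}. Theorem \ref{main} is a consequence of the following bound.

\begin{theorem}\label{17}
Let $U\subset S^d$, $d\leq 7$, be a twin-free partition code. If a letter occurs at some position in $U$, then it occurs at that position in at least $17$ words.
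\end{theorem}

Twin-free codes are the cliques of the Keller graph on $S^d$. Since $8\cdot 17>128$, we also recover the graph version of Kisielewicz's theorem.

\begin{corollary}\label{clique}
If letters from four different pairs occur at one position of a twin-free code $U\subset S^7$, then $|U|<2^7$.
\end{corollary}

In \cite{K1,KL,K2} one fixes a pair of letters at one position and classifies the two resulting codes. We fix pairs at \emph{two} positions. This gives four codes, placed at the corners of a square. Each side of the square receives a rank, and the ranks of the two sides at a corner add up to at most the number of words in that corner. In dimension at most seven, a side of rank one in a small square has only one possible form. These two facts replace the enumerations.

The language of codes, their realization by boxes, and $q$-equivalence come from \cite{KP,K1,KL,K2}; the realization goes back to \cite{ABHK}. The facts on very small codes in Section 3 are versions of facts in \cite{K1,KL,K2}, and we prove them from scratch. Using the surrounding partition code to exclude a small configuration has a precedent in \cite[Theorem 29]{KL}. The representation of codes by orthogonal product vectors is known in quantum information theory; see \cite{CD}, and \cite{FD} for a link with Keller's conjecture. As far as we know, the arguments of Sections 4 and 5 are new. They do not settle the case $r^+(T)\leq 3$.

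Section 2 fixes the notation, Section 3 deals with small codes, and Section 4 with squares. In Section 5 we prove the results above and deduce Perron's theorem.

\section{Basic notions}

\subsection{Words as boxes}

Let $E$ be the family of subsets of $S$ that contain exactly one letter of each pair. The \emph{box} of $v\in S^d$ is
\[
\breve v=\{\omega\in E^d\colon v_i\in\omega_i \text{ for all } i\in[d]\}.
\]
The set $E^d$ is a discrete cube, with one binary variable for each position and pair, and $\breve v$ is a subcube of codimension $d$. Two words meet exactly when their boxes intersect. In particular, the boxes of a partition code partition $E^d$.

Let $[v]$ be the indicator function of $\breve v$, and let $[V]=\sum_{v\in V}[v]$. A code $V$ \emph{covers} a word $q$ if $[V]=1$ on $\breve q$; it covers a point if $[V]=1$ there. Codes $V,W$ are \emph{$q$-equivalent} if $[V]=[W]$ on $\breve q$, and \emph{equivalent} if $[V]=[W]$ everywhere. Equivalent codes have the same cardinality. Codes are \emph{disjoint} if they have no word in common.

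When a position $i$ has been chosen, the \emph{tail} $\hat v$ of $v$ is obtained by deleting the $i$th letter, and $V_s=\{\hat v\colon v\in V,\ v_i=s\}$. If $V$ is twin-free, then $V_s$ and $V_{s'}$ are disjoint twin-free codes. Replacing $s'$ by $s$ in $\omega_i$ changes the value of $[V]$ by
\begin{equation}\label{delta}
\Delta_s[V]=[V_s]-[V_{s'}],
\end{equation}
a function of the other components of $\omega$. Hence $U_s$ and $U_{s'}$ are equivalent for a partition code $U$. For the same reason:

\medskip\noindent
\textbf{(C)} If $V$ covers $q$ and $q_i\notin\{s,s'\}$, then $V_s$ and $V_{s'}$ are $\hat q$-equivalent.

\subsection{Words as vectors}

For every position and every pair choose a real parameter $\tau$, all these parameters being algebraically independent over $\mathbb Q$. At that position, represent the two letters of the pair by the vectors $(1,\tau)$ and $(-\tau,1)$. Any two distinct letters give linearly independent vectors. We identify a word $v$ with $v_1\otimes\dots\otimes v_d\in(\R^2)^{\otimes d}$. Then $\ip uv=\prod_i\ip{u_i}{v_i}$, and this is zero exactly when $u,v$ are dichotomous.

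For a code $V$, let $P_V$ be the orthogonal projection onto its span. \emph{Every linear identity between functions $[V]$ also holds between the projections $P_V$.} Indeed, at one position all linear relations between the functions $1$ and $[s]$, $s\in S$, follow from $[s]+[s']=1$. The projections onto the lines of $s$ and $s'$ add up to the identity. So there is a linear map sending each $[s]$ to the projection onto the line of $s$. The tensor product of these maps sends $[V]$ to $P_V$.

\begin{lemma}\label{generic}
Suppose that each of $u,v$ meets each of $q,r$, and that $\ip uq\ip vr=\ip ur\ip vq$. Then at every position $i$ we have $u_i=v_i$ or $q_i=r_i$.
\end{lemma}

\begin{proof}
The equality is a polynomial identity in the parameters. Up to sign, the factors on both sides are irreducible polynomials of the forms $1+\tau^2$, $1+\sigma\tau$ and $\sigma-\tau$. Different positions use different parameters. By unique factorization, $\ip{u_i}{q_i}$ equals $\pm\ip{u_i}{r_i}$ or $\pm\ip{v_i}{q_i}$. For a fixed letter $c$, the polynomial $\ip ce$, taken up to sign, determines the letter $e$. Thus $q_i=r_i$ or $u_i=v_i$.
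\end{proof}

\section{Small covers and $q$-equivalent codes}

In this section the length of the words is arbitrary.

\begin{lemma}\label{five}
If a twin-free code $V$ covers a word $q\notin V$, then at least five words of $V$ meet $q$.
\end{lemma}

\begin{proof}
Discard the words that do not meet $q$. A remaining word at Hamming distance $k$ from $q$ occupies the fraction $2^{-k}$ of $\breve q$. Choose $v\in V$ farthest from $q$, and let $I=\{i\colon v_i\neq q_i\}$. The function $\omega\mapsto(-1)^{|\{i\in I\colon v_i\notin\omega_i\}|}$ has sum zero on $\breve q$ and positive sum on $\breve v\cap\breve q$. So it has negative sum on $\breve u\cap\breve q$ for some $u\in V$. This requires $u_i\in\{v_i,v_i'\}$ for all $i\in I$, with $u_i=v_i'$ an odd number of times. By the choice of $v$, the words $u,v$ agree outside $I$. They are not twins, so they are complementary at three or more positions.

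Suppose that $|V|\leq 4$. The words other than $u,v$ occupy at least $3/4$ of $\breve q$, but not all of it, so their fractions are $1/2$ and $1/4$. Hence $|I|=3$, and $u,v$ are complementary throughout $I$. The word with fraction $1/2$ differs from $q$ at only one position, and it must be complementary there to both $u$ and $v$. This is impossible.
\end{proof}

\begin{lemma}\label{qeq}
Let $K,M$ be non-empty, disjoint, twin-free, $q$-equivalent codes, all of whose words meet $q$.
\begin{itemize}
\item[(i)] If $|K|=1$, then $|M|\geq 5$.
\item[(ii)] If $|K|=|M|=2$, then, after permuting the positions and renaming the letters at each position, $q$ begins with $bb$ and
\begin{equation}\label{22}
K=\{abp,\ a'ap\},\qquad M=\{bap,\ aa'p\},
\end{equation}
where $p$ is a word and $a,b$ belong to different pairs.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $K=\{v\}$. Every $u\in M$ satisfies $\breve u\cap\breve q\subseteq\breve v$, so $u_i=v_i$ wherever $v_i\neq q_i$. Since $M$ covers all points of $\breve v\cap\breve q$, it therefore covers $v$. Apply Lemma \ref{five}.

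(ii) Note that a word meeting a given box is determined by its intersection with that box. Write $K=\{a\alpha,a'\beta\}$ with $\alpha\neq\beta$, and put $b=q_1$. Consider the two halves of $\breve q$ given by $a\in\omega_1$ and $a'\in\omega_1$. As $\alpha\neq\beta$, some word of $M$ begins with $a$ or $a'$. If both did, comparing the codes on each half would give $M=K$. So we may assume that $M=\{a\gamma,c\delta\}$ with $c\notin\{a,a'\}$. The half $a'\in\omega_1$ gives $c=b$ and $\delta=\beta$. The other half gives $[\alpha]=[\beta]+[\gamma]$ on the box of $\hat q$. A subcube can be split into two subcubes only by fixing one more variable. Thus, in suitable notation, $q_2=b$, $\alpha=bp$, $\beta=ap$ and $\gamma=a'p$.
\end{proof}

\begin{corollary}\label{four}
Let $V$ be a twin-free code that covers $q$ and whose words all meet $q$. If a pair $\{s,s'\}$ not containing $q_i$ occurs at position $i$ in $V$, then it occurs there in at least four words. If it occurs there in all words, then both $V_s$ and $V_{s'}$ cover $\hat q$ and one of them has at least five words, so that $|V|\geq 6$.
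\end{corollary}

\begin{proof}
The first assertion follows from (C) and Lemma \ref{qeq}(i). For the second, the two halves of $\breve q$ show that $V_s$ and $V_{s'}$ cover $\hat q$. One of these codes does not contain $\hat q$, and Lemma \ref{five} applies to it.
\end{proof}

\begin{lemma}\label{six}
Let $V,W$ be disjoint twin-free codes with $|V|\leq 6$. Then $V$ covers at most one word of $W$.
\end{lemma}

\begin{proof}
Suppose that $V$ covers two words of $W$, say $u=s\alpha$ and $w=s'\beta$ with $\alpha\neq\beta$. Discard the words that meet neither. By Lemma \ref{five}, each of $s,s'$ begins at most one word of $V$. By Corollary \ref{four}, all the other words begin with letters of a single pair $\{t,t'\}$.

Suppose that no word begins with $s$. By Corollary \ref{four} for $u$, one of $V_t,V_{t'}$ has five words and the other is $\{\alpha\}$. Then no word begins with $s'$, so $\{\alpha\}$ also covers $\beta$, a contradiction. By symmetry, both $s$ and $s'$ occur.

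Thus exactly four words begin with $t$ or $t'$, and they all meet both $u$ and $w$. By (C) and Lemma \ref{qeq}, the codes $V_t,V_{t'}$ have the form \eqref{22}, with $\alpha=bb\alpha_0$ and $\beta=bb\beta_0$. (The two positions and the letters $b$ in \eqref{22} are determined by the four words.) If $k$ is the Hamming distance from $\alpha_0$ to $p$, the four words occupy the fraction $\frac34 2^{-k}$ of $\breve u$. One word occupies the rest, so $1-\frac34 2^{-k}$ is a power of two, and $k=0$. Hence $\alpha_0=p$. Likewise $\beta_0=p$, contrary to $\alpha\neq\beta$.
\end{proof}

\begin{lemma}\label{rigid}
A non-empty twin-free code $V$ with $|V|\leq 8$ is not equivalent to any code $W$ disjoint from it.
\end{lemma}

\begin{proof}
Take a counterexample with words of the least length $d$; clearly $d\geq1$. Fix a position and a letter $s$ that occurs there in $V$. By \eqref{delta}, $[V_s]+[W_{s'}]=[V_{s'}]+[W_s]$. If $W_{s'}$ were empty, then $V_s$ and $V_{s'}\cup W_s$ would be a shorter counterexample. So some word of $W$ has the letter $s'$. It meets at least five words of $V$, whence $|V_s|\leq 3$. Thus no letter occurs more than three times at any position in $V$.

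Fix a position $i$ and $w\in W$. At least five words of $V$ meet $w$, so one of them has at position $i$ a letter of a pair $\{s,s'\}$ not containing $w_i$. By (C) and Lemma \ref{qeq}(i), each of $V_s,V_{s'}$ has at least two words meeting $\hat w$. Repeating this with a word of $W$ whose $i$th letter is $s'$, we find a second pair with this property. Hence $|V|=8$, and $V_s,V_{s'}$ have two words each and are of the form \eqref{22}. No letter occurs four times at a position, so $p$ is empty and $d=3$. But then $V$ is a partition code, and $V_s,V_{s'}$ are equivalent. This contradicts Lemma \ref{five}.
\end{proof}

\section{Distribution of words at two positions}

Throughout this section $U\subset S^d$ is a twin-free partition code and $2\leq d\leq 7$.

\subsection{Squares and ranks}

Choose two positions, which we write first, and put $U_{ef}=\{v\in S^{d-2}\colon efv\in U\}$. For pairs $\{s,s'\}$ and $\{t,t'\}$ let
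\[
A=U_{st},\qquad B=U_{s't},\qquad C=U_{s't'},\qquad D=U_{st'}.
\]
If these codes are not all empty, we call them the \emph{corners} of a \emph{square} with \emph{sides} $AB$, $BC$, $CD$, $AD$. The corners are twin-free, and adjacent corners are disjoint. Applying \eqref{delta} twice to $[U]=1$ gives
\begin{equation}\label{square}
[A]+[C]=[B]+[D],\qquad\text{and hence}\qquad P_A+P_C=P_B+P_D.
\end{equation}
The number $|A|+|C|=|B|+|D|$ is the \emph{size} of the square. Put
\[
R_{AB}=\bigcup_{e}U_{et'},\qquad R_{CD}=\bigcup_{e}U_{et},\qquad
R_{AD}=\bigcup_{f}U_{s'f},\qquad R_{BC}=\bigcup_{f}U_{sf},
\]
where $e\notin\{s,s'\}$ and $f\notin\{t,t'\}$. The \emph{rank} of the side $AB$ is
\[
\rk(AB)=\dim\operatorname{span}\{P_Ar\colon r\in R_{AB}\},
\]
and similarly for the other sides. By (i) below, the two ends of a side give the same rank. Exchanging $s$ with $s'$, $t$ with $t'$, or the two positions generates all symmetries of the square. We therefore state each fact in only one of its symmetric forms.

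\begin{lemma}\label{sides}
\begin{itemize}
\item[(i)] Every $r\in R_{AB}$ is dichotomous to all words of $C\cup D$. The codes $A,B$ are $r$-equivalent, and $P_Ar=P_Br$.
\item[(ii)] Let $v\in A$. For $e\notin\{s,s'\}$ the codes $U_{et'}$ and $U_{e't'}$ are $v$-equivalent. If one letter $e$ is chosen from each pair other than $\{s,s'\}$, then $D$ and the chosen codes $U_{et'}$ together cover $v$. In particular, if $v$ meets no word of $R_{AB}$, then $D$ covers $v$.
\item[(iii)] $\rk(AB)+\rk(AD)\leq|A|$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A word $et'r$ with $e\notin\{s,s'\}$ is complementary to neither $st'$ nor $s't'$ at the first two positions. This proves the first assertion. The others follow from \eqref{square}.

(ii) A word of $U$ that meets $st'v$ is dichotomous to $stv\in U$, and this can happen only at the second position. So the words of $U$ with second letter $t'$ cover $st'v$. Now (C) gives the first assertion. For the second, consider the points whose first component consists of $s$ and the chosen letters.

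(iii) For $r\in R_{AB}$ and $q\in R_{AD}$, part (i) gives
\[
\ip{P_Ar}{P_Aq}=\ip r{P_Aq}=\ip r{P_Dq}=0.
\]
So the two ranks are the dimensions of orthogonal subspaces of the span of $A$.
\end{proof}

\subsection{Sides of rank one}

The bound $d\leq 7$ enters the proof of Theorem \ref{17} only through the next lemma.

\begin{lemma}\label{rankone}
Suppose that a square has size at most $8$ and that $\rk(AB)=1$. Then there are two-word codes $K\subseteq A$ and $M\subseteq B$ of the form \eqref{22} such that $D$ covers every word of $A\setminus K$ and $C$ covers every word of $B\setminus M$.
\end{lemma}

\begin{proof}
Let $R=\{r\in R_{AB}\colon P_Ar\neq0\}$. The vectors $P_Ar=P_Br$, $r\in R$, are proportional. Hence so are the rows $(\ip vr)_{v\in A\cup B}$. In particular, all $r\in R$ meet the same words of $A$ and of $B$. Let $K$ and $M$ be the sets of these words. They are non-empty and $r$-equivalent for $r\in R$, and the covering assertions follow from Lemma \ref{sides}(ii). By Lemma \ref{qeq}, it remains to derive a contradiction from
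\begin{equation}\label{atleast5}
|K|+|M|\geq 5.
\end{equation}

\emph{Step 1: the form of $R$.}
A twin-free code whose words vary at no more than two positions has at most two words. Indeed, among three words, one would be complementary to the other two at the same position, and those two would be twins.

Let $J$ be the set of positions at which the words of $K\cup M$ vary. By \eqref{atleast5}, $|J|\geq3$. Since $d-2\leq5$, at most two positions lie outside $J$. By Lemma \ref{generic}, all words of $R$ have the same restriction $\rho$ to $J$.

Fix $v\in K$; then $R$ is the set of words of $R_{AB}$ meeting $v$. Take $e\notin\{s,s'\}$ with $R\cap U_{et'}\neq\emptyset$. By Lemma \ref{sides}(ii), the disjoint twin-free codes $R\cap U_{et'}$ and $R\cap U_{e't'}$ are $v$-equivalent. They are constant on $J$, so each has at most two words. By Lemma \ref{qeq}, exactly two positions lie outside $J$, and, writing these last, the two codes are
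\[
\{\rho ab,\ \rho a'a\}\qquad\text{and}\qquad\{\rho ba,\ \rho aa'\}.
\]
Moreover $v$, and hence every word of $K\cup M$, ends with $bb$. Observe that
\begin{equation}\label{forced}
\text{a word that meets $\rho bb$ and is dichotomous to $\rho ab$ and $\rho ba$ ends with $a'a'$.}
\end{equation}
If a second pair in place of $\{e,e'\}$ contributed to $R$, it would likewise contribute four distinct words. As $U$ is a code, they would be dichotomous to $\rho ab$ and $\rho ba$, and so by \eqref{forced} all equal to $\rho a'a'$. Hence only $\{e,e'\}$ contributes, and Lemma \ref{sides}(ii) gives:
\begin{equation}\label{cover}
\text{$D\cup\{\rho ab,\rho a'a\}$ covers every word of $K$.}
\end{equation}
The same holds for $C$ and $M$. Since $C\cap D=\emptyset$, we may assume that $\rho a'a'\notin D$. We shall prove that
\begin{equation}\label{goal}
|D|\geq|K|+4.
\end{equation}
Then $|B|+|D|\geq|M|+|K|+4\geq9$, which is the required contradiction.

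\smallskip
\emph{Step 2: two disjoint parts of $D$.}
Write $K=K_0bb$ and $M=M_0bb$, where $K_0,M_0$ are codes on $J$. They are $\rho$-equivalent, and all their words meet $\rho$. Let $F$ be the set of points of $\breve\rho$ covered by $K_0$, or equivalently by $M_0$. Then
\begin{equation}\label{vary}
\text{there are no $l\in J$ and $c\neq\rho_l$ such that $c\in y_l$ for all $y\in F$,}
\end{equation}
since otherwise every word of $K_0\cup M_0$ would have the letter $c$ at $l$.

By \eqref{forced} and Lemma \ref{sides}(i), the words of $D$ that meet $\rho bb$ form a set $Ga'a'$. Here $G$ is a twin-free code on $J$, all its words meet $\rho$, and $\rho\notin G$. In the box of $bb$ choose points $z_0,z_1,z_2$ lying in the boxes of $a'a'$, $aa'$, $a'a$, respectively. Applying \eqref{cover} to the points $(y,z_0)$, $y\in F$, shows that $G$ covers every point of $F$.

Let $D_1$ consist of the words of $D$ whose last two letters form a word covering $z_1$. It is disjoint from $Ga'a'$. Applying \eqref{cover} to points $(y,z_1)$ shows that the boxes of $K_0$ lie in the union of $\breve\rho$ and the boxes of the restrictions of $D_1$ to $J$. All these boxes have the same cardinality, so
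\begin{equation}\label{volume}
|D_1|\geq|K|-1,\quad\text{with equality only if $K_0$ covers $\rho$.}
\end{equation}
If $G$ covers $\rho$, then $|G|\geq5$ by Lemma \ref{five}, and \eqref{goal} follows. Assume therefore that $G$ does not cover $\rho$. Then neither does $K_0$, so $|D_1|\geq|K|$. Also $|G|\geq2$, by \eqref{vary} and $\rho\notin G$. It suffices to find two words of $D$ outside $Ga'a'\cup D_1$.

\smallskip
\emph{Step 3: two more words.}
Call $l\in J$ \emph{active} if there are $v\in K_0$ and $w\in G$ that meet each other and satisfy $v_l\neq\rho_l$ and $w_l\neq\rho_l$. For such $l,v,w$ we can choose $y\in\breve v\cap\breve w$ with $\rho_l\notin y_l$ and $\rho_m\in y_m$ for all $m\in J\setminus\{l\}$. By \eqref{cover}, some $u\in D$ covers $(y,z_2)$. The words $u$ and $wa'a'$ are distinct and can be complementary only at the last position. So $u$ ends with $a$, and $u\notin Ga'a'\cup D_1$. In particular $u$ does not meet $\rho bb$. This forces $u_l=\rho_l'$, while $u_m\neq\rho_m'$ for $m\in J\setminus\{l\}$. Thus different active positions give different words $u$, and we need only show that two positions are active.

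Suppose not, and fix $l\in J$ such that no other position is active. We claim that $G$ covers every $y\in\breve\rho$ such that $v_l\in y_l$ for some $v\in K_0$. At each $m\neq l$ with $v_m\neq\rho_m$, alter $y_m$ so that it contains both $v_m$ and $\rho_m$. The new point lies in $\breve v\cap\breve\rho\subseteq F$, so some $w\in G$ covers it. This $w$ meets $v$, and the altered positions are not active, so $w_m=\rho_m$ at each of them. Hence $w$ covers $y$, as claimed.

Now take $y\in\breve\rho$ not covered by $G$. By the claim, $v_l\notin y_l$ for all $v\in K_0$; in particular $v_l\neq\rho_l$. By \eqref{vary}, two different letters $c_1,c_2$ occur at $l$ in $K_0$. Neither lies in $y_l$, so they are not complementary. For $j=1,2$, replacing $c_j'$ by $c_j$ in $y_l$ gives a point of $\breve\rho$, which by the claim is covered by a word of $G$. That word does not cover $y$, so its $l$th letter is $c_j$. The two words so obtained are distinct but not dichotomous, a contradiction.
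\end{proof}

\subsection{Small squares}

\begin{lemma}\label{small}
In a square of size at most $8$, either every corner has two words and every side has rank one, or every corner has four words and every side has rank two.
\end{lemma}

\begin{proof}
No corner is empty: if $B=\emptyset$, then by \eqref{square} the set $A\cup C$ is a code equivalent to $D$ and disjoint from it, contrary to Lemma \ref{rigid}.

If $\rk(AB)=0$, then by Lemma \ref{sides}(ii) $D$ covers all words of $A$, and $C$ covers all words of $B$. Suppose that $|B|=1$. By Lemmas \ref{sides}(iii) and \ref{rankone}, both sides at $B$ have rank zero. Then both $A$ and $C$ cover the word of $B$, and $|A|+|C|\geq10$, which is impossible. So every corner has at least two words, and hence at most six. Lemmas \ref{six} and \ref{rankone} now show that no side has rank zero, and that each end of a side of rank one has at most three words.

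Suppose that some corner, say $B$, has two words. Then both sides at $B$ have rank one, so $|D|=|A|+|C|-2\leq4$. By Lemma \ref{five}, $D$ covers no word of $A\cup C$. Lemma \ref{rankone} gives $|A|=|C|=2$. Thus $|D|=2$, and all ranks are one by Lemma \ref{sides}(iii).

Otherwise every corner has between three and five words. Suppose that $\rk(AB)=1$. Then $A=K\cup\{\alpha\}$ and $B=M\cup\{\beta\}$, where $K,M$ are as in \eqref{22}, $D$ covers $\alpha$, and $C$ covers $\beta$. So $D$ consists of five words, all meeting $\alpha$. Count the occurrences of the pair $\{b,b'\}$ at the first position displayed in \eqref{22}. There is one in $K\cup M$. By Corollary \ref{four}, each pair not containing the letter of $\alpha$ occurs there zero or four times in $D$. Hence every pair occurs an even number of times among the six words of $D\cup\{\alpha\}$. The same holds for $C\cup\{\beta\}$. So the total count over the four corners is odd. But applying \eqref{delta} to \eqref{square} and summing over all points gives
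\[
|A_b|-|A_{b'}|+|C_b|-|C_{b'}|=|B_b|-|B_{b'}|+|D_b|-|D_{b'}|,
\]
so the total count is even. This contradiction shows that all ranks are at least two. By Lemma \ref{sides}(iii), every corner then has exactly four words and every rank is two.
\end{proof}

\section{The proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{17}]
Suppose that a letter $t$ occurs $n$ times at the last position, where $1\leq n\leq16$. Then $V=U_t$ and $W=U_{t'}$ are disjoint, equivalent, twin-free codes with $n$ words each. Each pair $\{s,s'\}$ occurring at a position $i$ in $V\cup W$ gives a square
\begin{equation}\label{VW}
A=V_s,\qquad B=V_{s'},\qquad C=W_{s'},\qquad D=W_s.
\end{equation}
For fixed $i$, the sizes of these squares add up to $n$. Call $i$ \emph{mixed} if at least two pairs occur there. A mixed position exists, since a word of $V$ meets some word of $W$, and the two words are different.

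\smallskip
\emph{Step 1: no square \eqref{VW} has size four.}
Otherwise, by Lemmas \ref{small} and \ref{rankone}, $V_s$ and $W_s$ have the form \eqref{22}. The words $abp$ and $aa'p$ give $v\in V$ and $w\in W$ that differ at just one position $k$, where their letters belong to different pairs. Let $q$ be their common tail with respect to $k$. In the square \eqref{VW} at position $k$ with $s=v_k$, we have $q\in A$, and $w$ shows that $q\in R_{AB}$. By Lemma \ref{sides}(i), $B$ covers $q$, so $|B|\geq5$. By Lemma \ref{small}, this square has size at least nine. By symmetry, so does the square belonging to the pair of $w_k$. Then $n\geq18$, a contradiction.

It follows from Lemma \ref{small} that at each mixed position there are exactly two squares, with four words in every corner and rank two on every side.

\smallskip
\emph{Step 2: linear relations.}
By a \emph{relation} we mean a non-zero family of coefficients with $\sum_{z\in V\cup W}\lambda_zz=0$. Its \emph{support} is $\{z\colon\lambda_z\neq0\}$. If at most two letters occur at a position in the support, then the terms with each letter sum to zero separately, because two distinct letters are linearly independent. We shall prove:
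\begin{itemize}
\item[(a)] in a support, no letter occurs exactly once at a position;
\item[(b)] every support has at least six words;
\item[(c)] in a support of at most eight words, every position carries either one letter or at least three.
\end{itemize}
For (a), let $z$ belong to the support and let $z_k=s$. By the preceding remark we may assume that $k$ is mixed, and by symmetry that $z\in V$. In the square \eqref{VW} at $k$, the four-word code $B$ does not cover $\hat z\in A$. By Lemma \ref{sides}(ii), $\hat z$ meets some $r\in R_{AD}$. The word $r$ comes from a word of $U$ with the letter $s'$ at position $k$ and with last letter outside $\{t,t'\}$. Since $U$ is a code, $r$ is dichotomous to the tail of every word of $V\cup W$ whose $k$th letter is not $s$. Take the inner product of the relation with the word having $k$th letter $s$ and tail $r$. Only words with $k$th letter $s$ contribute, and the contribution of $z$ is non-zero. So the support contains another such word.

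For (b), take a minimal support and a position at which its words vary. By minimality at least three letters occur there, and by (a) each occurs at least twice. For (c), exactly two letters would split the relation into two relations with disjoint supports, which by (b) needs twelve words.

\smallskip
\emph{Step 3: the contradiction.}
Take a square \eqref{VW} at a mixed position. Since $\rk(AD)=2$, Lemma \ref{sides}(i) shows that the spans of $V_s$ and $W_s$ have a two-dimensional subspace in common. This gives a two-dimensional space $N$ of relations among the eight corresponding words of $V\cup W$. Let $\Gamma$ be the union of their supports; it is itself the support of a generic member of $N$. For $z\in\Gamma$, the members of $N$ with $\lambda_z=0$ form a line. Let $\Gamma_z$ be the support of its non-zero members.

Let $k$ be any position at which the words of $\Gamma$ vary. By (a), (c) and $|\Gamma|\leq8$, at least three letters occur there, and one of them occurs in exactly two words $y,z$. By (a), $\Gamma_z$ omits $y$ as well as $z$. By (b), $|\Gamma|=8$ and $\Gamma_z=\Gamma\setminus\{y,z\}$. At least two letters remain at position $k$ in these six words. By (c) and (a) there are three, each occurring twice. Thus every letter at position $k$ of $\Gamma$ occurs exactly twice.

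Now fix any $z\in\Gamma$. For each position $k$ as above, let $y$ be the other word of $\Gamma$ with $y_k=z_k$. As before, $\Gamma\setminus\Gamma_z=\{y,z\}$, so $y$ does not depend on $k$. The distinct words $y$ and $z$ therefore agree at every position, which is absurd.
\end{proof}

\begin{proof}[Proof of Corollary \ref{clique}]
A code in $S^7$ has at most $2^7$ words, as its boxes are disjoint. If $|U|=2^7$, then complementary letters occur equally often at each position. So eight letters occur at the given position, and Theorem \ref{17} gives $128\geq8\cdot17$, which is false.
\end{proof}

It remains to recall the standard passage from tilings to codes. In a cube tiling $[0,1)^d+T$, any two distinct $t,u\in T$ differ by a non-zero integer in some coordinate \cite{Ke}. Indeed, the cubes whose $i$th coordinates lie in one class modulo one fill whole lines parallel to the $i$th axis, so sliding them together along this axis gives another tiling. If the assertion failed, then for each $i$ with $t_i\neq u_i$ we could slide the class of $u_i$ by $t_i-u_i$ without moving $t$. In the end two cubes would coincide.

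Fix $x\in\R^d$, and let $U(x)=(T-x)\cap(-1,1]^d$. Its elements correspond to the cubes that meet $[0,1]^d+x$. Each of these cubes contains exactly one point of $\{0,1\}^d+x$, so $|U(x)|=2^d$. Regard numbers as letters, with pairs $\{s,s+1\}$ for $-1<s\leq0$; only finitely many are used. By the preceding paragraph, $U(x)$ is a partition code. Twins in $U(x)$ give a twin pair in the tiling.

\begin{proof}[Proof of Theorem \ref{main}]
Choose $x$ and $i$ with $|L(T,x,i)|\geq4$. Then letters from four different pairs occur at position $i$ in $U(x)$. By Corollary \ref{clique}, $U(x)$ contains twins.
\end{proof}

The same bound gives Perron's theorem.

\begin{corollary}[Perron \cite{P}]
For $1\leq d\leq6$, every cube tiling of $\R^d$ contains a twin pair.
\end{corollary}

\begin{proof}
Suppose that $U(0)$ is twin-free. Since $4\cdot17>2^6$, Theorem \ref{17} shows that only one pair occurs at each position. Then $U(0)$ consists of all $2^d$ words over these pairs, and so it contains twins.
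\end{proof}

\end{document}
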